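# A gradient-flow proof of Liu's theorem on fractal singular sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhenhua Liu answered a question of Almgren by constructing calibrated currents with arbitrarily prescribed singular strata. We give a short proof of his theorem, including its versions for currents mod $v$ and for stable varifolds, in the same ambient dimension. The metric and the calibration are each given by one global formula, built from the flow of a gradient vector field. No tubular neighbourhoods, perturbation estimates or gluing are needed.

## 1. Introduction

### Known results

Almgren asked whether the singular set of an area-minimizing current can be a Cantor-type set of non-integer dimension [1, Problem 5.4].

Simon [11] constructed stable minimal hypersurfaces of dimension $d\ge 8$, in smooth metrics, whose singular set is any closed subset of $\mathbb R^{d-7}$. Liu [5] answered Almgren's question in the full possible range of dimensions $[0,d-2]$, and prescribed the strata of the singular set. He later transplanted these examples to general manifolds [6], using the key lemma of [5] as an input. He also proved that suitable examples of Simon are area-minimizing [7].

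To my knowledge, the proof in [5] is the simplest existing proof of the theorem below.

### Statement

We use the definitions of [5], and write $\mathbf M$ for mass. An integral $d$-cycle $\Sigma$ is *area-minimizing* if $\mathbf M(\Sigma)\le \mathbf M(\Sigma+\partial W)$ for all integral $(d+1)$-currents $W$. It is *area-minimizing mod $v$* if $\mathbf M(\Sigma)\le \mathbf M(\Sigma+\partial W+vR)$ for all such $W$ and all integral $d$-currents $R$.

A smooth closed $d$-form *calibrates* $\Sigma$ if it is at most $1$ on all unit simple $d$-vectors and equals $1$ on almost every oriented tangent plane of $\Sigma$ [3].

A point of the support is *regular* if $\Sigma$ is a multiple of a smooth embedded submanifold near it, and *singular* otherwise. The *$j$-th stratum* consists of the points at which the largest dimension of a space of translations preserving a tangent cone is exactly $j$.

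**Theorem** (Liu [5, Theorems 2–4]). *Let $d\ge2$. Let $\mathcal F$ be a nonempty finite family of closed connected Riemannian manifolds of distinct dimensions, all at most $d-1$, and let $k$ be the least of these dimensions. For each $N\in\mathcal F$ let $K_N\subset N$ be closed.*

*Then there are a smooth closed Riemannian manifold $M$ of dimension $2d-k+1$ and an integral $d$-cycle $\Sigma$ in $M$, the image of a smooth immersion, with the following properties.*

* **(a)** *The singular set of $\Sigma$ is $\bigsqcup_N K_N$, and the $(\dim N)$-th stratum is exactly $K_N$. The regular set has finitely many components.*
* **(b)** *$\mathbf M(\Sigma)\le\mathbf M(\Phi_\#\Sigma)$ for every diffeomorphism $\Phi$ homotopic to the identity. The varifold of $\Sigma$ is stationary and stable.*

*If $\dim N\le d-2$ for all $N\in\mathcal F$, then also:*

* **(c)** *$\Sigma$ is calibrated by a smooth form, and is area-minimizing.*
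* **(d)** *$\Sigma$ is area-minimizing mod $v$ for every integer $v\ge2$.*

Here each $N$ is isometrically embedded in $M$. As in [5], $M$ has one component for each $N$.

**Corollary** (Liu [5, Theorems 1, 3, 4]). *Every $\gamma\in[0,d-2]$ is the Hausdorff dimension of the singular set of a calibrated $d$-cycle in a closed $(d+3)$-manifold. This cycle is also area-minimizing mod every $v\ge 2$. Every $\gamma\in[0,d-1]$ is the dimension of the singular set of a stable stationary $d$-varifold.*

### What is new

The new contribution is the construction of the metric and the calibration. We keep Liu's pair of intersecting sheets, one of which is bent along the graph of a function $f$. We also keep his idea of calibrating them by a sum of two pulled-back volume forms.

Liu pulls back by the nearest-point projection onto the graph. This map is defined only near the graph, which leads to three technical steps in [5, §3]:

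1. A uniform tubular neighbourhood theorem is proved for the graphs of the functions $sf$. It uses Jacobi fields, Gronwall's inequality, a quantitative inverse function theorem and a compactness argument.
2. A global retraction is patched together from the resulting family of projections.
3. Two factors of the metric are rescaled against each other. The result is glued to a large multiple of the original metric, and the comass is checked region by region.

Two observations remove all three steps.

* A retraction is not needed. A submersion whose fibres cross the graph orthogonally is enough, and a gradient flow provides one globally: formula (1).
* The resulting form vanishes nowhere. It can therefore be normalized everywhere by rescaling one torus factor, which the other form does not involve: formula (2).

Liu's standing assumption that $N$ is orientable also turns out to be unnecessary (§4).

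The remaining ideas are known. Normalizing a simple closed form by a change of metric appears in Zhang [12] and in [5]. Simon [11] also warps a single factor. The lemma in §3 is classical (compare [9] and [2, Lemma 2.1]), and the projection argument for (d) is due to Morgan [10]. We prove both directly.

Beyond basic facts about flows, degree and currents, the proof of the Theorem quotes only Whitney's observation that every closed subset of a manifold is the zero set of a smooth nonnegative function [4, Theorem 2.29].

## 2. The construction

Fix $N\in\mathcal F$, with metric $h$, and put
$$K=K_N,\qquad n=\dim N,\qquad m=d-n\ge1,\qquad \mathbb T=\mathbb R/2\pi\mathbb Z .$$
Until §4, assume that $N$ is oriented, with volume form $\omega$. If $N$ is a point, take $\omega=1$. Choose any smooth $f:N\to[0,1]$ with $f^{-1}(0)=K$. Since $f\ge0$, we have $df=0$ on $K$.

### A submersion with fibres orthogonal to the graph

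Give $N\times\mathbb T$ the metric $h+dt^2$, and let $\Gamma=\{t=f(p)\}$ be the graph of $f$. Let $\varphi_s$ be the flow on $N$ of the smooth vector field $V=\nabla f/\cos f$. Define
$$r:N\times\mathbb T\to N,\qquad r(p,t)=\varphi_{\sin t}(p). \tag{1}$$
The sine makes $r$ periodic in $t$, and the factor $1/\cos f$ compensates for it.

A flow preserves its own vector field. So for $w\in T_pN$ and $c\in\mathbb R$,
$$dr(w+c\,\partial_t)=d\varphi_{\sin t}\big(w+c\cos t\;V(p)\big).$$
Since $d\varphi_{\sin t}$ is invertible, $r$ is a submersion, and $\ker dr$ is spanned by $\partial_t-\cos t\;V$. On $\Gamma$ this vector equals $\partial_t-\nabla f$, which is normal to $\Gamma$. Hence the hyperplane field
$$H=(\ker dr)^\perp$$
coincides with $T\Gamma$ along $\Gamma$.

Because $r$ is a submersion, the function
$$J=|r^*\omega|$$
is smooth and positive on $N\times\mathbb T$. The form $r^*\omega/J$ is the unit simple $n$-form dual to $H$, suitably oriented.

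### The metric, the sheets and the forms

Let
$$M=\mathbb T^m\times\mathbb T^m\times\mathbb T^{n-k}\times N\times\mathbb T,$$
with points $(x,y,z,p,t)$. The $z$-factor serves only to make $\dim M=2d-k+1$. Give $M$ the metric
$$g=\sum_i dx_i^2+J(p,t)^{2/m}\sum_i dy_i^2+\sum_i dz_i^2+h+dt^2. \tag{2}$$
We identify $N$ isometrically with $\{(0,0,0,p,0)\}$.

Let $L=\mathbb T^m\times N$, with the product metric and volume form $\mu$. Define embeddings $a,b:L\to M$ and maps $P,Q:M\to L$ by
$$
\begin{aligned}
a(x,p)&=(x,0,0,p,0), & P(x,y,z,p,t)&=(x,p),\\
b(y,p)&=(0,y,0,p,f(p)),\qquad & Q(x,y,z,p,t)&=(y,r(p,t)).
\end{aligned}
$$
Orient $A=a(L)$ and $B=b(L)$ by $a$ and $b$. Writing $dx=dx_1\wedge\dots\wedge dx_m$ and $dy=dy_1\wedge\dots\wedge dy_m$, set
$$\Sigma=[\![A]\!]+[\![B]\!],\qquad \alpha=P^*\mu=dx\wedge\omega,\qquad \beta=Q^*\mu=dy\wedge r^*\omega .$$
Thus $\Sigma$ is the image of the immersion $a\sqcup b$, and $\alpha,\beta$ are smooth and closed.

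We identify oriented planes with unit simple multivectors, and write $X$ and $Y$ for the tangent spaces of the $x$- and $y$-tori. The proof uses the following three facts.

**(F1)** *$A\cap B=K$, and $\dim(T_qA\cap T_qB)=n$ for $q\in K$. The sets $A\setminus B$ and $B\setminus A$ are connected.*

A common point has $x=y=0$ and $f(p)=0$. There $df=0$, so the tangent planes are $X\oplus T_pN$ and $Y\oplus T_pN$. Both $A\setminus B$ and $B\setminus A$ are copies of $L\setminus(\{0\}\times K)$, which has the connected dense subset $(\mathbb T^m\setminus\{0\})\times N$.

**(F2)** *The maps $P\circ a$ and $Q\circ b$ have degree $1$. The maps $P\circ b$ and $Q\circ a$ have degree $0$.*

The map $P\circ a$ is the identity. The maps $(y,p)\mapsto(y,\varphi_{s\sin f(p)}(p))$, for $0\le s\le1$, join the identity to $Q\circ b$. The other two maps have image $\{0\}\times N\ne L$.

**(F3)** *At every point of $M$ we have $\alpha=\langle E,\cdot\rangle$ and $\beta=\langle F,\cdot\rangle$ for oriented $d$-planes $E,F$ with $\dim(E\cap F^\perp)\ge m$. Moreover, $\alpha$ calibrates $A$ and $\beta$ calibrates $B$.*

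For $\alpha$, take $E=X\oplus TN$. For $\beta$, write
$$\beta=(J\,dy)\wedge(r^*\omega/J).$$
By (2), $J\,dy$ is the unit form dual to $Y$, so we may take $F=Y\oplus H$. Then $X\subset E\cap F^\perp$.

Up to orientation, $E=TA$ along $A$, and $F=Y\oplus T\Gamma=TB$ along $B$. So $\alpha|_A$ and $\beta|_B$ are the volume forms up to a sign, which is constant on each connected sheet. Both signs are positive, because (F2) gives $\int_A\alpha=\int_B\beta=\operatorname{vol}L>0$. This proves (F3).

Since $A\cap B$ has dimension at most $n<d$, we also obtain
$$\mathbf M(\Sigma)=\operatorname{vol}A+\operatorname{vol}B=2\operatorname{vol}L. \tag{3}$$

## 3. Proof of the Theorem

**Lemma.** *Let $E,F$ be oriented $d$-planes in a Euclidean space with $\dim(E\cap F^\perp)\ge2$. Then every oriented $d$-plane $\xi$ satisfies*
$$|\langle E,\xi\rangle|+|\langle F,\xi\rangle|\le1 .$$

*Proof.* Take orthonormal $e_1,e_2\in E\cap F^\perp$. Let $\pi$ and $\pi'$ be the orthogonal projections onto $\xi$ and $\xi^\perp$. Completing $e_1,e_2$ to an orthonormal basis of $E$ gives
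$$|\langle E,\xi\rangle|=|\pi e_1\wedge\dots\wedge\pi e_d|\le|\pi e_1|\,|\pi e_2| .$$
The Hodge star is an isometry, so the same argument applied to $F^\perp$ gives
$$|\langle F,\xi\rangle|=|\langle F^\perp,\xi^\perp\rangle|\le|\pi' e_1|\,|\pi' e_2| .$$
The sum is at most $\frac12\sum_{i=1}^2\big(|\pi e_i|^2+|\pi'e_i|^2\big)=1$. ∎

For the Theorem, take the disjoint union over $N\in\mathcal F$ of the pairs $(M,\Sigma)$ of §2. Currents, masses and forms split over components. A diffeomorphism homotopic to the identity preserves each component. Since the dimensions $\dim N$ are distinct, it suffices to prove (a)–(d) for a single $N$.

**Proof of (a).** Points of $A\setminus B$ and $B\setminus A$ are regular and lie in the $d$-th stratum. At $q\in K$, the unique tangent cone is the sum of the two distinct planes $T_qA$ and $T_qB$, so $q$ is singular. The translations preserving this cone form the space $T_qA\cap T_qB$, which has dimension $n$ by (F1). Hence both the singular set and the $n$-th stratum equal $K$. By (F1), the regular set has two components.

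**Proof of (b).** The sheets $\Phi(A)$ and $\Phi(B)$ meet in the $\mathcal H^d$-null set $\Phi(K)$. By (F3) and the homotopy invariance of integrals of closed forms,
$$\mathbf M(\Phi_\#\Sigma)=\operatorname{vol}\Phi(A)+\operatorname{vol}\Phi(B)\ \ge\ \int_A\Phi^*\alpha+\int_B\Phi^*\beta=\int_A\alpha+\int_B\beta=\mathbf M(\Sigma).$$
In particular, along the flow of any vector field, the mass of the varifold is smallest at time $0$. So its first variation vanishes and its second variation is nonnegative.

**Proof of (c).** Now $m\ge2$. By (F3) and the Lemma,
$$|\alpha(\xi)|+|\beta(\xi)|\le1\qquad\text{for every unit simple $d$-vector }\xi. \tag{4}$$
So the closed form $\phi=\alpha+\beta$ has comass at most $1$. On tangent planes of $A$ we have $\alpha=1$, which forces $\beta=0$ by (4). Likewise $\beta=1$ and $\alpha=0$ on tangent planes of $B$. Thus $\phi$ calibrates $\Sigma$, and
$$\mathbf M(\Sigma)=\Sigma(\phi)=(\Sigma+\partial W)(\phi)\le\mathbf M(\Sigma+\partial W).$$

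**Proof of (d).** Let $S=\Sigma+\partial W+vR$. By (F2), $P_\#\Sigma=[\![L]\!]$. Also $P_\#W=0$, because $\dim L=d$. Therefore
$$P_\#S=[\![L]\!]+v\,P_\#R .$$
The multiplicity of this current is an integer congruent to $1$ mod $v$, hence nonzero, at almost every point of $L$. So $\mathbf M(P_\#S)\ge\operatorname{vol}L$.

Every $d$-form on $L$ of comass at most $1$ is $u\mu$ with $|u|\le1$, and it pulls back under $P$ to $(u\circ P)\alpha$. So $\mathbf M(P_\#S)\le\int|\alpha(\vec S)|\,d\|S\|$.

The same two inequalities hold for $Q$ and $\beta$. By (3) and (4),
$$\mathbf M(\Sigma)=2\operatorname{vol}L\le\int\big(|\alpha(\vec S)|+|\beta(\vec S)|\big)\,d\|S\|\le\mathbf M(S).$$

This proves the Theorem for orientable $N$, which is the setting of [5]. ∎

**Proof of the Corollary.** Apply the Theorem to $\mathcal F=\{\mathbb T^n\}$. Take $n=d-2$ for currents, so that $\dim M=d+3$, and $n=d-1$ for varifolds.

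If $\gamma=0$, let $K$ be a point. If $\gamma=n$, let $K=\mathbb T^n$. Otherwise let $K\subset[0,1]^n$ be the Cantor set obtained by repeatedly keeping the $2^n$ corner cubes of ratio $\lambda=2^{-n/\gamma}<\frac12$. Its Hausdorff dimension is $\log(2^n)/\log(1/\lambda)=\gamma$ [8, Chapter 4]. ∎

## 4. Non-orientable $N$

This section is not needed for the results of [5]. Suppose $N$ is non-orientable, and let $\widetilde N$ be its orientation cover, with deck involution $\tau$. Lift $h$ and $f$, and carry out §2 on $\widetilde N$. Then $\tau$ commutes with the flow and preserves $J$.

Let $\sigma:\mathbb T^m\to\mathbb T^m$ change the sign of the first coordinate. The maps
$$(x,y,z,p,t)\mapsto(\sigma x,\sigma y,z,\tau p,t)\quad\text{on }M,\qquad (x,p)\mapsto(\sigma x,\tau p)\quad\text{on }L$$
are free isometric involutions, and the second preserves orientation. The maps $a,b,P,Q$ and the homotopy in (F2) are equivariant, so they descend to the quotients.

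The quotient of $L$ is closed, connected and oriented. The quotient sheets meet in the copy of $K$ inside $\widetilde N/\tau=N$, and (F1)–(F3) and (3) remain true. Section 3 uses nothing else, so it applies unchanged. ∎
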